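\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\ct}[1]{\fbox{\rm #1}}

\begin{document}

\title[Fixed points of finite Cremona groups]{A short proof of the fixed point classification for finite subgroups of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Duncan showed that a non-cyclic finite subgroup of the plane
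Cremona group with a fixed point can be realized, with a fixed point, on a
surface of one of eight kinds. We give a short proof which uses no
classification of automorphisms of del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cr(2)$ be the Cremona group of the complex plane and let
$G\subset\Cr(2)$ be finite. A \emph{model} of $G$ is a smooth projective
surface $X$ with a birational map to $\bbP^2$ under which $G$ becomes a group
of automorphisms of $X$. Following \cite{DD}, the group \emph{has a fixed
point} if it fixes a point on at least one model.

A $G$-surface $X$ is a \emph{minimal del Pezzo surface} if $-K_X$ is ample and
$\Pic(X)^G$ has rank $1$. It is a \emph{minimal conic bundle} if it has an
equivariant conic bundle structure $X\to\bbP^1$ and $\Pic(X)^G$ has rank $2$.
Thus, as in \cite{DD}, minimality of a conic bundle is relative to its base.

Some notation is needed in low degree. A del Pezzo surface of degree $4$ is an
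intersection of two diagonal quadrics in $\bbP^4$, and $E_1,\dots,E_5$ denote
its sections by the coordinate hyperplanes. These are smooth curves of genus
$1$. Such a curve is \emph{equianharmonic} if it has an automorphism of order
$3$ with a fixed point. A point common to three lines of a cubic surface is an
\emph{Eckardt point}. In degree $2$, we write $R$ for the ramification curve
of the anticanonical double cover of $\bbP^2$.

\begin{thm}[{Dolgachev--Duncan \cite[Theorem 1.1]{DD}}]\label{thm:main}
Every non-cyclic finite group $G\subset\Cr(2)$ with a fixed point has a model
$X$ and a fixed point $p\in X$ as in one of the following cases:
\begin{enumerate}
\item[\ct{L}] $X=\bbP^2$;
\item[\ct{6}] $X$ is del Pezzo of degree $6$;
\item[\ct{4}] $X$ is del Pezzo of degree $4$, exactly two of the curves $E_i$
pass through $p$, and these two are equianharmonic;
\item[\ct{3}] $X$ is a cubic surface with three Eckardt points in its tangent
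plane at $p$;
\item[\ct{2A}] $X$ is del Pezzo of degree $2$ and $p\in R$;
\item[\ct{2B}] $X$ is del Pezzo of degree $2$ and four exceptional curves pass
through $p$;
\item[\ct{1}] $X$ is del Pezzo of degree $1$ and $p$ is the base point of
$|-K_X|$;
\item[\ct{C}] $X$ is a minimal conic bundle.
\end{enumerate}
\end{thm}

Every model has an equivariant birational morphism onto a minimal del Pezzo
surface or a minimal conic bundle. This is the theorem of Manin and Iskovskikh;
see \cite[Theorem 3.8]{DI}. The image of a fixed point is fixed, so only
minimal del Pezzo surfaces need to be considered.

The proof in \cite{DD} handles these through their automorphisms, drawing on
\cite{DI} and \cite{CAG}. It uses the subgroups of $\frakS_5$ in degree $5$,
the automorphism groups and their minimal subgroups in degree $4$, and the
three classes of elements of order $3$, with their normal forms, in degree $3$.
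The results have since been applied to birational superrigidity \cite{DM}, and
the lists of \cite{DI} have been refined in \cite{CTZ}. We know of no other
proof of the theorem.

Our observation is that in each degree from $2$ to $5$ one can look instead for
an invariant divisor of \emph{odd} degree on a projective line. In degree $5$
it consists of five points on a conic, and in degree $4$ of the five singular
members of a pencil of quadrics. In degrees $3$ and $2$ it is given by a binary
cubic in the equation of $X$; when this cubic vanishes in degree $2$, the four
exceptional curves appear. Klein's list of finite subgroups of $\PGL(2)$ is
then the only classification of groups that we need. The paper \cite{DD} also
lists the groups occurring in the various cases. Those lists are not part of
Theorem~\ref{thm:main}, and we neither use nor reprove them.

Several ingredients are borrowed. The reduction above and the treatment of
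degrees $8$ and $1$ are essentially those of \cite{DD}. The birational maps in
degrees $5$ and $4$ are classical and are used in \cite{DI} and \cite{DD}.
Counting lines in an orbit, as in Lemma~\ref{lem:lines}(a), is a standard device
found in \cite{DD} and \cite{Prok}, and the action on the pencil of quadrics is
studied in \cite[Section 6]{DI} and \cite[Section 4]{Prok}. The equations we
reach in degrees $3$ and $2$ are those of \cite{DD}, as is the passage from the
latter to four exceptional curves. What is shorter is the way of reaching them.

\section{Preliminaries}

We use the following facts about a del Pezzo surface $X$ of degree $d=K_X^2$,
together with the anticanonical models recalled in later sections; see
\cite[Chapter 8]{CAG}. Either $X=\bbP^1\times\bbP^1$, or $X$ is the blow-up of
$9-d$ points of $\bbP^2$. The blow-up of at most six distinct points is del
Pezzo if and only if no three are on a line and no six are on a conic. A
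\emph{line} on $X$ means an exceptional curve, that is, a smooth rational curve
$L$ with $-K_X\cdot L=1$. For $d\ge3$ these are the lines of the anticanonical
embedding.

\begin{lem}\label{lem:lines}
Let $X$ be a minimal del Pezzo $G$-surface of degree $d\ge2$ which contains a
line.
\begin{enumerate}
\item[(a)] The number of lines in an invariant set is divisible by $d$. In
particular, no line is invariant, and $d$ divides $|G|$.
\item[(b)] If $d\ge4$, then no line passes through a fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the sum of an invariant set of $k\ge1$ lines, and let $L$ be one of
them. By minimality $D\sim_\bbQ-mK_X$. Then $m=D\cdot L$ is an integer and
$k=-K_X\cdot D=md$, which gives (a). For (b), take the set of all lines through
a fixed point. If it is non-empty, then $m=D\cdot L=-1+(k-1)=md-2$. Thus
$m(d-1)=2$, which is impossible for $d\ge4$.
\end{proof}

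\begin{lem}\label{lem:odd}
Suppose a finite group $H\subset\PGL(2)$ has an orbit of odd length $n$ on
$\bbP^1$. Then $H$ preserves a pair of distinct points. If $n>1$, then $|H|$ is
$n$ or $2n$.
\end{lem}

\begin{proof}
This is read off from Klein's list (see \cite[Section 5.5]{DI}). A cyclic group
fixes two points and acts freely elsewhere. A dihedral group of order $2m$ has
orbits of lengths $2$, $m$ and $2m$. The remaining groups $\frakA_4$,
$\frakS_4$ and $\frakA_5$ have only orbits of even length.
\end{proof}

A form is \emph{semi-invariant} if each element of $G$ multiplies it by a
scalar.

\begin{lem}\label{lem:forms}
Let $G\subset\GL(2)$ be finite and non-cyclic, acting on forms in $x,y$.
\begin{enumerate}
\item[(a)] If $G$ is abelian, then in suitable coordinates it is diagonal and
contains $\diag(\zeta,1)$ and $\diag(1,\zeta)$, where $\zeta$ is a root of
unity of prime order $\ell$.
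\item[(b)] If $G$ is non-abelian and has a semi-invariant cubic $f\ne0$, then
its image in $\PGL(2)$ is $\frakS_3$. In suitable coordinates $f=x^3+y^3$, and
all semi-invariants of degrees $1$, $2$ and $4$ are scalar multiples of $0$,
$xy$ and $x^2y^2$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Diagonalize $G$. Being non-cyclic, it contains a subgroup
$(\mathbb Z/\ell)^2$ for some prime $\ell$. This subgroup must consist of all
diagonal matrices of order dividing $\ell$.

(b) By complete reducibility, $G$ has no fixed point on $\bbP^1$. Hence $f$ has
no multiple root, and we may take $f=x^3+y^3$. The image of $G$ in $\PGL(2)$
acts faithfully on the three roots and is not cyclic, so it is $\frakS_3$. The
pair $xy=0$ is an orbit, and every other orbit has length $3$ or $6$. An
invariant effective divisor of degree $1$, $2$ or $4$ is therefore a multiple
of this pair.
\end{proof}

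Complete reducibility also shows that a finite group of automorphisms of
$\bbP^2$ with an invariant line has a fixed point.

From now on, $G$ is a non-cyclic finite group, $X$ is a minimal del Pezzo
$G$-surface, and $p\in X$ is fixed by $G$. We write $Y$ for the blow-up of $X$
at $p$ and $E\subset Y$ for the exceptional curve.

\section{del Pezzo surfaces of degree at least $6$}

Degrees $9$ and $6$ are Cases \ct{L} and \ct{6}. The blow-ups of $\bbP^2$ at
one and two points have degrees $8$ and $7$ and contain one and three lines, so
Lemma~\ref{lem:lines}(a) excludes them.

There remains $X=\bbP^1\times\bbP^1$. The two fibers through $p$ become an
invariant pair of disjoint exceptional curves on $Y$. Contracting them gives
$\bbP^2$, where the image of $E$ is an invariant line. So $G$ fixes a point of
$\bbP^2$, and we have proved:

\begin{thm}\label{thm:high}
If $X$ has degree at least $6$, then $G$ is in Case \ct{L} or \ct{6}.
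\end{thm}

\section{del Pezzo surfaces of degree $5$}

Write $X$ as the blow-up of $x_1,\dots,x_4\in\bbP^2$. By
Lemma~\ref{lem:lines}(b), these points and the image $x_5$ of $p$ are in general
position, so $Y$ is del Pezzo of degree $4$. Exactly five other lines of $Y$
meet $E$. They come from the four lines $\overline{x_ix_5}$ and the conic
through all five points. They are pairwise disjoint and form an invariant set.

Contracting them gives an equivariant morphism $Y\to\bbP^2$. The image of $E$
is a smooth curve of self-intersection $-1+5=4$. It is thus an invariant conic,
and it carries an invariant set of five points. Some orbit in this set has odd
length, so by Lemma~\ref{lem:odd} the group preserves a pair of points on the
conic. The line joining them is invariant, and again $G$ fixes a point of
$\bbP^2$. This proves:

\begin{thm}\label{thm:five}
If $X$ has degree $5$, then $G$ is in Case \ct{L}.
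\end{thm}

\section{del Pezzo surfaces of degree $4$}

The anticanonical model of $X$ in $\bbP^4$ is
\begin{equation}\label{eq:quartic}
\sum_{k=1}^5t_k^2=\sum_{k=1}^5a_kt_k^2=0
\end{equation}
with distinct $a_k$. The curve $E_i$ spans the hyperplane $t_i=0$. The group
$G$ acts on the pencil of quadrics containing $X$ through a group
$H\subset\PGL(2)$. It permutes the five singular members
$\sum_k(a_k-a_i)t_k^2=0$, and hence their vertices, which are the coordinate
points. So $G$ acts by monomial matrices, and it permutes the singular
quadrics, the coordinate points and the curves $E_i$ through the same action on
the indices $1,\dots,5$.

\begin{thm}\label{thm:four}
If $G$ fixes an index, then it is in Case \ct{C}. Otherwise, $(X,p)$ is as in
Case \ct{4}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lines}(b), the surface $Y$ is a blow-up of six points in
general position, that is, a cubic surface. Projection from the invariant line
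$E$ makes it a conic bundle, which is minimal because $\Pic(Y)^G$ has rank $2$.

Suppose $G$ fixes the index $i$. If $p\in E_i$, then the tangent direction of
$E_i$ at $p$ is a fixed point of $Y$. If $p\notin E_i$, then the involution
$t_i\mapsto-t_i$, which commutes with $G$, sends $p$ to a different fixed point
of $X$. This point lifts to $Y$. Either way we are in Case \ct{C}.

Suppose $G$ fixes no index. Then $H$ has an orbit of length $3$ or $5$, so $4$
does not divide $|H|$ by Lemma~\ref{lem:odd}. But $4$ divides $|G|$ by
Lemma~\ref{lem:lines}(a). Hence some non-trivial element of $G$ acts trivially
on the pencil. It is a non-scalar diagonal matrix fixing $p$, so some coordinate
of $p$ vanishes.

The invariant set $I=\{i: p\in E_i\}$ is therefore non-empty. It has at most two
elements, since no point of \eqref{eq:quartic} has three zero coordinates. As
no index is fixed, $|I|=2$ and the other three indices form an orbit. Choose
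$g\in G$, of order a power of $3$, which permutes these three cyclically. For
$i\in I$, the element $g$ preserves $E_i$ and fixes $p$. It acts non-trivially
on the hyperplane $t_i=0$, and hence on $E_i$. Thus a power of $g$ acts on $E_i$
with order $3$, and $E_i$ is equianharmonic.
\end{proof}

\section{del Pezzo surfaces of degree $3$}

Here $X$ is a smooth cubic $F=0$ in $\bbP^3$, and $G$ acts on the space
$H^0(X,-K_X)$ of linear forms. By complete reducibility, there are coordinates
$x,y,z,t$ such that $p=(0:0:0:1)$, the tangent plane at $p$ is $z=0$, and the
subspaces $\langle x,y\rangle$, $\langle z\rangle$, $\langle t\rangle$ are
invariant. Twisting by a character, we make $t$ invariant. Since $x/t$ and
$y/t$ are local parameters at $p$, the action on $\langle x,y\rangle$ is
faithful, and we regard $G$ as a subgroup of $\GL(2)$.

The form $F$ is semi-invariant and contains the monomial $zt^2$. Its
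coefficients as a polynomial in $z,t$ are semi-invariant forms in $x,y$. Let
$\epsilon$ be a primitive cube root of unity.

\begin{thm}[Case \ct{3}]\label{thm:three}
After a linear change of $x,y$, we have
\begin{equation}\label{eq:cubic}
F=x^3+y^3-3xy\,s(z,t)+c(z,t),
\end{equation}
with $s$ linear and $c$ cubic. The three points $(-\epsilon^k:1:0:0)$ of the
tangent plane at $p$ are Eckardt points.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lines}(a), the invariant line $z=t=0$ does not lie on $X$. So
the cubic $f=F(x,y,0,0)$ is non-zero. If $G$ is non-abelian, then
Lemma~\ref{lem:forms}(b) gives \eqref{eq:cubic} at once.

If $G$ is abelian, choose $x,y$ as in Lemma~\ref{lem:forms}(a). The line $x=z=0$
is now invariant too, so $F$ contains a monomial in $y,t$ alone. The element
$\diag(\zeta,1)$ of $G$ fixes this monomial, and hence every monomial of $F$. In
particular it fixes $zt^2$, and so $z$. It follows that every exponent of $x$ in
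$F$ is divisible by $\ell$. The same holds for $y$. Since $f\ne0$, we get
$\ell=3$ and $F=\alpha x^3+\beta y^3+c(z,t)$. Smoothness gives
$\alpha\beta\ne0$, and rescaling yields \eqref{eq:cubic} with $s=0$.

Now put $P_k=\epsilon^kx+\epsilon^{2k}y+s$. Then \eqref{eq:cubic} reads
\[
F=P_0P_1P_2+(c-s^3).
\]
If the binary cubic $c-s^3$ were divisible by the square of a linear form $m$,
then $X$ would be singular where $P_0=P_1=m=0$. So it has three distinct roots,
and the plane $P_k=0$ cuts $X$ in three lines through the point $P_k=z=t=0$.
This point is $(-\epsilon^k:1:0:0)$.
\end{proof}

\section{del Pezzo surfaces of degree $2$}

The anticanonical ring of $X$ is $\bbC[x,y,z,w]/(w^2-F(x,y,z))$, where $x,y,z$
have degree $1$, the section $w$ has degree $2$ and divisor $R$, and $F=0$ is a
smooth plane quartic $B$. A curve of $X$ which maps isomorphically onto a line
of $\bbP^2$ is a line of $X$. If $p\in R$, we are in Case \ct{2A}.

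\begin{thm}[Case \ct{2B}]\label{thm:two}
If $p\notin R$, then four lines of $X$ pass through $p$.
\end{thm}

\begin{proof}
Choose $x,y$ vanishing at $p$, and $z$ spanning an invariant complement to
$\langle x,y\rangle$. Twisting the action on the graded ring by a character, we
make $z$ invariant. The function $w/z^2$ is semi-invariant because $R$ is
invariant. It is regular and non-zero at the fixed point $p$, so it is
invariant. Thus $w$ and $F$ are invariant, and $G$ acts faithfully on
$\langle x,y\rangle$.

Scale $w$ so that $p=(0:0:1:1)$. Then $F$ is monic in $z$, with invariant
coefficients. Adding an invariant linear form in $x,y$ to $z$ removes the $z^3$
term, and so we may write
\[
F=(z^2+f_2)^2+zf_3+f_4,
\]
where $f_i(x,y)$ is invariant of degree $i$. The invariant quartic
$h=F(x,y,0)$ is non-zero, since $B$ is irreducible.

We claim that $f_3=0$. Otherwise $G$ has non-zero invariants of degrees $3$ and
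$4$, so it contains no scalar matrix except the identity. By
Lemma~\ref{lem:forms}(a) it is non-abelian. By Lemma~\ref{lem:forms}(b), we then
have $G\cong\frakS_3$ and, in suitable coordinates, $h=(axy)^2$ with $a\in\bbC$.
The representations of $\frakS_3$ are real, so $G$ has a non-zero invariant
quadratic form; by the same lemma, $xy$ is invariant. But now $z=0$, $w=axy$ is
an invariant line on $X$, contrary to Lemma~\ref{lem:lines}(a).

Thus $F=(z^2+f_2)^2+f_4$. If $f_4$ were divisible by the square of a linear form
$m$, then $B$ would be singular where $m=z^2+f_2=0$. So $f_4$ is a product of
pairwise non-proportional linear forms $m_1,\dots,m_4$, and the curves
\[
m_i=0,\qquad w=z^2+f_2
\]
are four distinct lines through $p$.
\end{proof}

\begin{remark}
The argument in Section 9 of the 2014 preprint of \cite{DD} chooses an
involution in $G$ and treats the image of $p$ as its isolated fixed point in
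$\bbP^2$. The existence of such an involution requires more than $|G|$ being
even. On the smooth surface
\[
w^2=z^4+z(x^3+y^3)+x^2y^2,
\]
the group $\frakS_3$ fixes $(0:0:1:1)$ and all its involutions act there as
reflections. No line passes through this point. The action is not minimal, as
the invariant line $z=0$, $w=xy$ shows, and it is exactly this kind of action
that the claim $f_3=0$ rules out.
\end{remark}

\section{del Pezzo surfaces of degree $1$}

The pencil $|-K_X|$ has a single base point, which $G$ must fix. Taking it for
$p$ gives Case \ct{1}. Together with Theorems~\ref{thm:high}, \ref{thm:five},
\ref{thm:four}, \ref{thm:three} and~\ref{thm:two}, this covers every minimal del
Pezzo surface and proves Theorem~\ref{thm:main}. \qed

\end{document}
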